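# Positivity and consensus on the classical compact Lie groups from random initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear consensus protocols converge from every initial condition, even with asymmetric and time-varying couplings. Their counterparts on compact Lie groups can have competing attractors, and positivity is usually available only once the agents are close. We show that for typical initial conditions the linear theory still decides the outcome. Consider the standard protocol on $SO(d)$, $U(d)$ or $Sp(d)$, over a directed, time-varying network of $N$ agents with weights $O(1/N)$ on which the linear protocol converges at a uniform rate. From independent Haar-distributed states, the agents reach consensus with probability tending to one as $N\to\infty$. Agents with different intrinsic velocities synchronize if these velocities are below a constant independent of $N$ on $U(d)$ and $SU(2)$, or are $o(1/\sqrt{\log N})$ on the other groups. The proof uses invariant cones to follow the network from disorder to synchrony.

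## 1. Introduction

Consensus in a vector space rests on positivity. The transition matrices are stochastic, so the diameter of the configuration contracts under a connectivity condition that requires neither symmetry nor a fixed topology [15]. Mostajeran and Sepulchre [16] proposed invariant differential positivity as a way to carry this theory to Lie groups, with the aim of treating asymmetric couplings, time-varying networks and nonidentical agents. Their results apply within forward invariant regions on which a cone field is contracted. They leave open whether a disordered network ever reaches the region that contains the synchronized states.

Almost global convergence fails in general. Rings carry stable twisted states [24], multiply connected state spaces are multistable [14], and directed graphs can carry attracting rotations even on spheres [22]. The available global results on groups mostly use a gradient structure, and hence symmetric and constant couplings. They cover special graphs [21], or couplings reshaped to suit the network [23]. On the circle they cover expanders [1] and graphs of sufficiently large minimum degree [9, 11, 18]. For nonidentical agents on the complete graph, Ha and Ryoo prove locking on $U(d)$ from initial data of restricted diameter [7], and on the circle from almost all initial data when the coupling is proportional to $N$ [8].

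Wiley, Strogatz and Girvan [24] asked instead how likely a network is to synchronize from a random initial condition. The circle has been studied from this viewpoint for nearest-neighbor rings [6] and, through continuum limits, for initial data with a nonzero order parameter [17]. We answer the question for the classical compact groups and all dense networks on which linear consensus converges uniformly.

### 1.1. Contributions

Theorem 2.1 shows that uniform convergence of the linear protocol implies synchronization on $SO(d)$, $U(d)$ and $Sp(d)$ from all but a vanishing fraction of initial conditions. It allows the three features sought in [16] simultaneously. To our knowledge, it is the first such result for the standard protocol on non-abelian groups.

The mechanism is that positivity also acts near the disordered state. There the local order parameters obey a linear consensus protocol multiplied by an exponential, so they align while they are still small. On a non-abelian group their singular values can grow at different rates and saturate at different times. On $U(d)$ we handle this with a cone condition that is invariant under left multiplication by $GL(d,\mathbb C)$. A further cone field shows that the last few agents almost surely join the others.

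Several ideas are borrowed. The linear fractional reduction is due to Watanabe and Strogatz [25], Ott and Antonsen [19] and, for matrices, Lohe [13]. The selection of a dominant mode at times of order $\log N$ appears in [3, 2]. We also use Maurey's sampling method [20], the Cayley linearization of height flows [4], and the trapping of a majority cluster as in [8].

### 1.2. Paper organization

Section 2 states the result. Section 3 develops the linear theory. Section 4 reduces the dynamics to a system on the matrix ball and describes its departure from disorder. Section 5 shows that a large cluster forms, and Section 6 shows that it captures every agent.

### 1.3. Mathematical preliminaries and notation

#### 1.3.1. The classical groups

Let $V=\mathbb F^{d\times d}$ with $\mathbb F=\mathbb R,\mathbb C,\mathbb H$. Correspondingly, let $G$ be $SO(d)$ with $d\ge3$, $U(d)$, or $Sp(d)$, with Lie algebra $\mathfrak g$. Recall that $SU(2)=Sp(1)$. We write $|A|$ for the operator norm, and set
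$$\Pi(x)A=\tfrac12(A-xA^*x),\qquad x,A\in V.$$
For $x\in G$, this is the orthogonal projection onto $T_xG$ for the inner product $\operatorname{Re}\operatorname{tr}A^*B$. For $x,x'\in G$,
$$\Pi(x)x'=x'-x+O(|x'-x|^2).\tag{1.1}$$
The group $G\times G$ acts irreducibly on $V$ by $A\mapsto uAv$. Hence a Haar-distributed $x$ has mean zero and scalar covariance, and
$$\mathbb E\,\Pi(x)=\beta\,\mathrm{Id},\qquad \beta=\dim G/\dim_{\mathbb R}V\in[\tfrac13,\tfrac34].$$

#### 1.3.2. Cones of rank $k$

For $w=(w_1,\dots,w_N)$ with entries in a normed space $E$, put $\|w\|=\max_i|w_i|$ and $\operatorname{diam}w=\max_{i,j}|w_i-w_j|$. For $0<\delta<1$, the set
$$\mathcal C_\delta=\{w:\operatorname{diam}w\le\delta\|w\|\}$$
is a cone of rank $\dim E$ in the sense of [5, 16]. An $N\times N$ matrix acts by $(Ww)_i=\sum_jW_{ij}w_j$.

#### 1.3.3. Networks

**Definition 1.1.** A *$(\kappa,\tau)$-network* is a measurable family of row-stochastic $N\times N$ matrices $W(t)$, $t\geq0$, such that $W_{ij}(t)\le\kappa/N$ and every real solution of $\dot z=(W(t)-I)z$ satisfies
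$$\operatorname{diam}z(t+\tau)\le\tfrac12\operatorname{diam}z(t)\qquad\text{for all }t\ge0 .$$

The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $G,\kappa,\tau$. An event holds *with high probability* if its probability tends to one as $N\to\infty$.

## 2. Consensus on the classical groups

Consider $N$ agents $x_i\in G$ with measurable intrinsic velocities $\Omega_i(t)\in\mathfrak g$, evolving by
$$\dot x_i=x_i\Omega_i(t)+\sum_jW_{ij}(t)\,\Pi(x_i)x_j .\tag{2.1}$$
This is the protocol of [21], with intrinsic velocities added. On $U(d)$ it is the Lohe model [12], and on $U(1)$ the Kuramoto model [10]. On $SO(3)$ it is the protocol of [16, Section 5] with the sine as coupling function.

**Theorem 2.1.** *Fix $G,\kappa,\tau$. There are $\gamma_0,C>0$ with the following property. For each $N$, take a $(\kappa,\tau)$-network and velocities with $|\Omega_i(t)|\le\gamma=\gamma_N\le\gamma_0$. Assume that*

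(A) *$G$ is $U(d)$ or $SU(2)$, or*

(B) *$\gamma_N^2\log N\to0$.*

*If the initial states are independent and Haar-distributed, then with high probability*
$$\limsup_{t\to\infty}\operatorname{diam}x(t)\le C\gamma.\tag{2.2}$$
*The solutions satisfying (2.2) have the following properties.*

1. *Any two of them approach each other exponentially, up to a common left translation.*
2. *If $W$ and the $\Omega_i$ are constant, there are $\Lambda\in\mathfrak g$ and $p_i\in G$ such that each of them satisfies $x_i(t)-ge^{t\Lambda}p_i\to0$ exponentially, for some $g\in G$.*
3. *If all $\Omega_i$ vanish, each of them converges exponentially to a point $(g,\dots,g)$.*

Since the sequence of networks is arbitrary, the convergence of the probability is uniform over networks.

**Example: switching digraphs.** Suppose that at every instant each agent averages over at least $(\frac12+\delta)N$ others. The directed graph may switch arbitrarily. Any two rows of $W(t)$ overlap in mass at least $2\delta$, so Definition 1.1 holds with constants depending only on $\delta$.

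**Example: rings.** Let each agent on a ring average over its $\lfloor\delta N\rfloor$ nearest neighbors on each side. A bounded power of $W$ has uniformly overlapping rows, so the theorem applies for every fixed $\delta>0$. For small $\delta$ this network has stable twisted states on the circle [24]. Thus "with high probability" cannot be replaced by "almost surely".

**Remark 1.** With a coupling gain $K$ and a fixed network, rescaling time gives $\gamma=\max_i|\Omega_i|/K$. A gain independent of $N$ therefore suffices on $U(d)$ and $SU(2)$. On $SO(3)$, any gain of larger order than $\sqrt{\log N}$ suffices.

## 3. Positivity and consensus in linear spaces

**Lemma 3.1.** *There is $\alpha>0$ with the following property. Let $r\in[\frac13,1]$, let $\dot w=r(W-I)w+f$, and put $F=\int_t^{t+\tau}\|f\|$. Then*
$$\operatorname{diam}w(t+\tau)\le(1-\alpha)\operatorname{diam}w(t)+2F,$$
*and $|w_i(s)-w_j(t)|\le\operatorname{diam}w(t)+F$ for $s\in[t,t+\tau]$. In particular, if $\delta\le\alpha/4$, $w(t)\in\mathcal C_\delta$ and $F\le\alpha\delta\|w(t)\|/8$, then $w(t+\tau)\in\mathcal C_\delta$.*

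*Proof.* A stochastic matrix $Q$ contracts diameters, in any normed space, by the factor $1-\min_{i,k}\sum_j\min(Q_{ij},Q_{kj})$. This factor is optimal for real vectors.

The transition matrix over $[t,t+\tau]$ is $Q^r=e^{-r\tau}\sum_kr^kP_k$, where the time-ordered integrals $P_k$ are nonnegative with row sums $\tau^k/k!$. Any two rows of $Q^1$ overlap in mass at least $1/2$. Choose $k_0$ so that the terms $k>k_0$ of $Q^1$ have row sums at most $1/8$. Then any two rows of $Q^r$ overlap in mass at least $\alpha=3^{-k_0}/4$. Variation of constants gives both inequalities.

Under the last hypotheses, the new diameter is at most $(1-3\alpha/4)\delta\|w(t)\|$, and the new norm is at least $(1-2\delta)\|w(t)\|$. ∎

Let $\mathcal U(t,s)$ be the transition operator on $V^N$ of
$$\dot w_i=w_i\Omega_i+\beta\sum_jW_{ij}(w_j-w_i).\tag{3.1}$$
It does not increase $\|\cdot\|$, and it commutes with left multiplication by matrices. Put $\varphi(t)=\mathcal U(t,0)(I,\dots,I)$. The next lemma is a Perron–Frobenius theorem for (3.1).

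**Lemma 3.2.** *The following hold if $\gamma_0$ is small.*

(a) *$|\varphi_i^{-1}\varphi_j-I|\le C\gamma$, and the singular values of $\varphi_i(t)$ lie in $[e^{-C\gamma^2t},1]$. For every row vector $\xi$ and $s\le t$,*
$$|\xi\varphi_1(s)|\le Ce^{C\gamma^2(t-s)}|\xi\varphi_1(t)|.$$

(b) *There are $\lambda\in(0,\beta/3]$, depending only on $G,\kappa,\tau$, and linear maps $L_s:V^N\to V$ commuting with left multiplication, such that*
$$|L_sw|\le Ce^{\lambda s}\|w\|,\qquad\|\mathcal U(t,s)w-(L_sw)\varphi(t)\|\le Ce^{\lambda s}e^{-\lambda(t-s)}\|w\|.$$

*Proof.* (a) The row vectors $w_i=\xi\varphi_i$ solve (3.1). Lemma 3.1 with $f_i=w_i\Omega_i$ and $\delta=8\gamma\tau/\alpha$ gives $|w_j-w_i|\le C\gamma|w_i|$ at all times. Therefore $n_i=|w_i|^2$ satisfies
$$\dot n_i=\beta\sum_jW_{ij}\big(n_j-n_i-|w_j-w_i|^2\big)\ge\beta\big((W-I)n\big)_i-C\gamma^2n_i .$$
So $e^{C\gamma^2t}\min_in_i$ is nondecreasing. Since $\xi$ is arbitrary, (a) follows.

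(b) For a solution $w$, put $Z=w_1\varphi_1^{-1}$ and $v=w-Z\varphi$. By (a), $\|v(s)\|\le C\|w(s)\|$. Since $v_1=0$, we also have $\|v\|\le\operatorname{diam}v$.

Let $v'=\mathcal U(t+\tau,t)v(t)$. Then $\|v'\|\le\operatorname{diam}v(t)$ and $\operatorname{diam}v'\le(1-\alpha+2\gamma\tau)\operatorname{diam}v(t)$. At time $t+\tau$ we have $v_i=v_i'-v_1'\varphi_1^{-1}\varphi_i$. By (a),
$$\operatorname{diam}v(t+\tau)\le(1-\alpha+C\gamma)\operatorname{diam}v(t).$$
Thus $\|v(t)\|\le Ce^{-2\lambda(t-s)}\|w(s)\|$ for some $\lambda>0$. Take $\gamma_0$ so small that $|\varphi_1(t)^{-1}|\le e^{\lambda t/2}$. On $[t,t+\tau]$, the matrix $Z$ changes by at most $Ce^{\lambda t}\|v(t)\|$. Hence it converges, and its limit $L_sw(s)$ has the stated properties. ∎

## 4. Positivity near the disordered state

Write $\zeta_i=x_i(0)$. Define the local fields and their accumulated size by
$$H=Wx,\qquad b(t)=\int_0^t\|H\|\,ds.$$
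Note that $\|H\|\le1$.

### 4.1. Reduction to the matrix ball

Given its field, each agent obeys the Riccati equation
$$\dot x=x\Omega+\Pi(x)H.\tag{4.1}$$
This is induced, through $x=PQ^{-1}$, by the linear system $\dot P=\frac12HQ$, $\dot Q=\frac12H^*P-\Omega Q$, which preserves $P^*P-Q^*Q$. The flow maps $\Phi$ of (4.1) therefore belong to a connected group of linear fractional transformations preserving both $G$ and the ball $\{|a|<1\}$.

The stabilizer of $0$ in this group consists of the maps $x\mapsto uxv$ with $u,v\in G$, and these preserve Haar measure. Hence the image of Haar measure under $\Phi$ depends only on $a=\Phi(0)$. Denote its mean by
$$m(a)=\int_G\Phi(\zeta)\,d\zeta .$$
The map $m$ is smooth on the ball, and $m(uav)=u\,m(a)v$. First-order expansion of (4.1) gives $m(a)=2\beta a+O(|a|^2)$. On $U(d)$ we have exactly $m(a)=a$, by the mean value property of the holomorphic map $z\mapsto\Phi(z\zeta)$ on $|z|\le1$.

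Let $\Phi_i^t$ be the flow map of agent $i$, and put $a_i(t)=\Phi_i^t(0)$. Then
$$\dot a_i=a_i\Omega_i+\Pi(a_i)\big((Wm(a))_i+\eta_i\big),\qquad\eta_i=\sum_jW_{ij}\big(x_j-m(a_j)\big).\tag{4.2}$$
Define $\eta_0$ by the same formula with $W_{0j}=1/N$, and include it in $\|\eta\|$. The maps $\Phi_j^t$ depend on all the initial states, so the following law of large numbers needs to be uniform over the possible fields.

**Lemma 4.1.** *With high probability, $\int_0^t\|\eta\|\le N^{-1/7}e^{b(t)}$ for all $t\le T:=\log^2N$.*

*Proof.* Let $M=\lceil N^{1/3}\rceil$ and $h=N^{-1/6}$. Let $\mathcal F$ be the finite family of fields
$$H_j'(s)=\frac NM\sum_{l=1}^MW_{jk_l}(s)\,u_l(s),\qquad s\le T,$$
where the indices $k_l$ are arbitrary and each $u_l$ is constant on a fixed grid of mesh $h$, with values in a fixed $h$-net of $G$. Then $\log|\mathcal F|\le N^{1/2}\log^4N$ for large $N$.

For any solution, round its Lipschitz paths $x_k$ to such step functions and sample the $k_l$ independently and uniformly. The variance bound for a sample mean shows that some $H'\in\mathcal F$ satisfies
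$$\frac1N\sum_j\int_0^T|H_j-H_j'|\le CTN^{-1/6}.\tag{4.3}$$

For a fixed $H'$, let $\eta'$ be defined like $\eta$, with the flows driven by $H'$. Each $\eta_i'(t)$ is a sum of $N$ independent centered terms of size $O(1/N)$. By Hoeffding's inequality it exceeds $N^{-1/5}$ with probability at most $Ce^{-cN^{3/5}}$. Take a union bound over $i$ and $\mathcal F$, and apply Fubini's theorem in $t$. With high probability, $\|\eta'(t)\|\le N^{-1/5}$ for all $H'\in\mathcal F$, outside a set of times of measure $1/N$.

Gronwall's inequality shows that the flows driven by $H_j$ and $H_j'$ differ on $G$ by at most $e^{b(t)}\int_0^t|H_j-H_j'|$. By (4.3), $\|\eta-\eta'\|\le CTN^{-1/6}e^{b(t)}$. Since $\eta$ is bounded, integration proves the lemma. ∎

### 4.2. The dominant mode

Fix a small $\theta\le\min(\lambda/2,1/100)$, depending only on $G,\kappa,\tau$, to be specified in Section 5. Put
$$t_0=\beta^{-1}(\tfrac12-\theta)\log N,\qquad t_*=t_0+\tfrac1{30}\log N.$$

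**Lemma 4.2.** *There is a random matrix $Y$ such that, with $\tilde a(t)=N^{-1/2}e^{\beta t}Y\varphi(t)$, with high probability*
$$b(t_0)\le1,\qquad\|a(t_0)-\tilde a(t_0)\|\le N^{-3\theta/2}.$$
*Every subsequence has a further subsequence along which $Y$ converges in law to a Gaussian with covariance between $c\,\mathrm{Id}$ and $C\,\mathrm{Id}$.*

*Proof.* Let $\dot R_i=R_i\Omega_i$ with $R_i(0)=I$. Put
$$y_i=\zeta_iR_i,\qquad A_i(t)=\int_0^tH_i(s)R_i(s)^{-1}R_i(t)\,ds .$$
Integrating the equations for $x_iR_i^{-1}$ and $a_iR_i^{-1}$ gives, while $b\le1$,
$$|x_i-y_i|\le b,\qquad x_i=y_i+\Pi(y_i)A_i+O(b^2),\qquad a_i=\tfrac12A_i+O(b^2).$$
Since $\dot A_i=A_i\Omega_i+H_i$, it follows that
$$\dot A_i=A_i\Omega_i+\beta(WA)_i+(Wy)_i+r_i+O(b^2),\qquad r_i=\sum_jW_{ij}(\Pi(y_j)-\beta)A_j.\tag{4.4}$$

*Random estimates.* Define the operator
$$B_j(t,s)X=(\Pi(y_j(t))-\beta)\big(XR_j(s)^{-1}R_j(t)\big).$$
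It is bounded, centered, and a function of $\zeta_j$ alone. Substituting $H=Wy+W(x-y)$ into $A_j$ gives $\|r(t)\|\le\int_0^t(M_0+M_1b(s))\,ds$, where
$$M_0=\max_i\Big|\sum_{j,k}W_{ij}(t)W_{jk}(s)B_jy_k(s)\Big|,\qquad M_1=N\max_{i,k}\Big|\sum_jW_{ij}(t)W_{jk}(s)B_j\Big|.$$
In the $2p$-th moment of the double sum, a term vanishes unless each index occurs at least twice. This leaves $O_p(N^{2p})$ terms of size $O_p(N^{-4p})$. The same count applies to the single sums in $M_1$ and in $Wy$. Take $p$ large to absorb the maxima, integrate in time, and use Markov's inequality. With $\epsilon=\theta/10$, with high probability,
$$\Xi:=\int_0^\infty e^{-\lambda s}\|Wy\|\,ds\le N^{-1/2+\epsilon},\qquad\iint M_0\le N^{-1+\epsilon},\qquad\iint M_1\le N^{-1/2+\epsilon},$$
where the double integrals are over $0\le s\le t\le t_0$.

*Linear approximation.* Let
$$A^0(t)=\int_0^te^{\beta(t-s)}\mathcal U(t,s)W(s)y(s)\,ds,\qquad h(t)=N^{-1/2+\epsilon}e^{\beta t}.$$
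Both $\|A^0(t)\|$ and $\int_0^t\|Wy\|$ are at most $h(t)$. As long as $b\le3h/\beta$ and $t\le t_0$, variation of constants in (4.4) gives
$$\|A-A^0\|\le Ch\,(N^{-1/2+\epsilon}+h)=o(h).$$
Since $\|H\|\le\|Wy\|+\|A\|+Cb^2$, we obtain $b\le h+(1+o(1))h/\beta<3h/\beta$. The bounds therefore persist up to $t_0$, where $h=N^{-0.9\theta}$.

By Lemma 3.2(b),
$$\|e^{-\beta t}A^0(t)-Z\varphi(t)\|\le Ce^{-\lambda t}\Xi,\qquad Z=\int_0^\infty e^{-\beta s}L_s\big(W(s)y(s)\big)\,ds.\tag{4.5}$$
We have $\lambda t_0\ge\theta\log N$. Hence $Y=\frac12\sqrt N Z$ satisfies $\|a(t_0)-\tilde a(t_0)\|\le CN^{-1.8\theta}$.

*The law of $Y$.* Since $L_s$ commutes with left multiplication and $W_{ij}\le\kappa/N$, we can write $Z=\sum_j\zeta_jc_j$ with deterministic matrices $|c_j|\le C/N$. If all $\zeta_j=I$, then $\beta A^0=e^{\beta t}\varphi-R$. Letting $t\to\infty$ in (4.5) for these data gives $\sum_jc_j=I/\beta$. By Cauchy–Schwarz, the covariance of $Y$ lies between $c\,\mathrm{Id}$ and $C\,\mathrm{Id}$. Lindeberg's central limit theorem completes the proof. ∎

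With high probability the singular values of $Y$ lie in $[N^{-\theta/10},N^{\theta/10}]$. Combine this with Lemmas 3.2(a) and 4.1, and take $\gamma_0$ small in terms of $\theta$. Then, with high probability, for $t_0\le t\le t_*$,
$$\sigma_{\min}(\tilde a_i(t))\ge N^{-6\theta/5}e^{\beta(t-t_0)},\qquad\|\tilde a(t_0)\|\le N^{-0.9\theta},\qquad\int_0^{t_*}\|\eta\|\le N^{-1/10}.\tag{4.6}$$

## 5. Positivity and the formation of a cluster

**Proposition 5.1.** *Let $\vartheta>0$. If $\gamma_0$ is small enough and (A) or (B) holds, then with high probability there are a time $t$ and $g\in G$ with $|N^{-1}\sum_jx_j(t)-g|\le2\vartheta$.*

By the bound on $\eta_0$ in (4.6), it suffices to find a unit interval in $[t_0,t_*]$ on which
$$|m(a_j)-g|\le\vartheta\quad\text{for all }j.\tag{5.1}$$
We work on the event where (4.6) and the estimates of Lemma 4.2 hold.

### 5.1. The unitary groups

The singular values of $\varphi(t_0)$ may differ by a power of $N$, so closeness in norm is too coarse. We use instead
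$$D=\max_{i,j}|a_i^{-1}a_j-I|,\qquad\sigma=\sigma_{\min}(a_1).$$
The condition $D\le\delta$ says that $|\xi a_j-\xi a_i|\le\delta|\xi a_i|$ for every row vector $\xi$. It is a cone condition invariant under left multiplication by $GL(d,\mathbb C)$.

Choose a multiple $T_0\ge1$ of $\tau$ with $2d(1-\alpha e^{-\tau/2})^{T_0/\tau}\le1/4$. Let $\Psi$ be the time-$T_0$ map of $\dot\sigma=\frac12\sigma(1-\sigma^2)$.

**Lemma 5.2.** *Let $G=U(d)$ and let $\delta$ be small. If $D(t)\le\delta$ and $\int_t^{t+T_0}(\gamma+\|\eta\|/\sigma(t))\,ds\le\delta^2$, then*
$$D(t+T_0)\le\delta,\qquad\sigma(t+T_0)\ge(1-C\delta)\Psi(\sigma(t)).$$

*Proof.* Multiplying all agents on both sides by fixed unitaries only conjugates the $\Omega_i$. So we may assume that $a_1(t)$ is positive diagonal. Let $\bar a=\operatorname{diag}(\sigma_k)$ start at $a_1(t)$, with $\dot\sigma_k=\frac12\sigma_k(1-\sigma_k^2)$. Write $a_i=\bar a(I+X_i)$. Since $m(a)=a$, equation (4.2) becomes
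$$\dot X_i=\tfrac12\big((WX)_i-X_i\big)-\tfrac12\big(X_i+(WX)_i^*\big)\bar a^2+O\big(\|X\|^2+\gamma+\|\eta\|/\sigma(t)\big).$$
Fix $k,l$, and put $p_i=(X_i)_{kl}$ and $q_i=-\overline{(X_i)_{lk}}$. The linear part reads
$$\dot p=\tfrac12(Wp-p)+\tfrac12\sigma_l^2(Wq-p),\qquad\dot q=\tfrac12(Wq-q)+\tfrac12\sigma_k^2(Wp-q).$$
This is a linear consensus protocol on $2N$ nodes, so it does not increase $\max(\|p\|,\|q\|)$.

Let $Q$ be the transition matrix of $\frac12(W-I)$, and put $\omega(t',s)=\exp(-\frac12\int_s^{t'}\sigma_l^2)$. Then
$$p(t')=\omega(t',t)Q(t',t)p(t)+\int_t^{t'}\tfrac12\sigma_l^2(s)\,\omega(t',s)\,Q(t',s)W(s)q(s)\,ds,$$
and similarly for $q$. The scalar weights sum to one, and stochastic matrices do not increase diameters. Hence $\max(\operatorname{diam}p,\operatorname{diam}q)$ is nonincreasing. By Lemma 3.1, it shrinks by the factor $1-\alpha e^{-\tau/2}$ in time $\tau$.

Initially $\|X\|\le\delta$. Restoring the error terms, we get $\|X\|\le C\delta$ throughout the interval, and $\operatorname{diam}X(t+T_0)\le\delta/4+C\delta^2$. Both conclusions follow from $a_i=\bar a(I+X_i)$ and $a_i^{-1}a_j-I=(I+X_i)^{-1}(X_j-X_i)$. ∎

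*Proof of Proposition 5.1 for $U(d)$.* Choose $\delta$ small in terms of $\vartheta$, and then $\gamma_0$ small in terms of $\delta$. By Lemmas 3.2(a) and 4.2 and by (4.6),
$$D(t_0)\le C\gamma+o(1)\le\delta,\qquad\sigma(t_0)\ge N^{-2\theta}.$$
Since $N^{2\theta-1/10}\to0$, Lemma 5.2 can be iterated up to time $t_*$.

While $\sigma\le1/2$, each step multiplies $\sigma$ by a fixed factor greater than one. After a bounded number of further steps, $\sigma\ge1-\vartheta/2$. The total time is at most $C\theta\log N$ plus a constant. We fix $\theta$ so that $C\theta<1/40$. During the next step all $a_i$ are within $\vartheta/2+C\delta$ of the unitary polar factor of $\bar a$, which proves (5.1). ∎

### 5.2. The orthogonal and symplectic groups

Every $A\in V$ can be written $u\operatorname{diag}(s)v$ with $u,v\in G$ and $s$ in the Weyl chamber. The chamber, and a linear form $\chi$ on it, are given by

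- $s_1\ge\dots\ge s_{d-1}\ge|s_d|$ and $\chi(s)=s_{d-1}+s_d$ for $SO(d)$;
- $s_1\ge\dots\ge s_d\ge0$ and $\chi(s)=2s_d$ for $Sp(d)$.

Put $\chi(A)=\chi(s)$. This function on $V$ is Lipschitz, homogeneous and $G\times G$-invariant, and its zero set has measure zero.

If all $a_i$ agree and $\Omega=\eta=0$, then (4.2) reduces to
$$\dot{\bar a}=\Pi(\bar a)m(\bar a).\tag{5.2}$$
By invariance under conjugation by diagonal elements of $G$, the map $m$ sends real diagonal matrices to real diagonal matrices. Thus solutions of (5.2) have the form $\bar a=u\operatorname{diag}(\tanh(s/2))v$, with $u,v$ fixed and
$$\dot s=\mu(s):=\text{the diagonal of }m(\operatorname{diag}\tanh(s/2)).$$
The vector field $\mu$ commutes with the Weyl group, so it preserves the chamber.

**Lemma 5.3.** *In the chamber, $\chi(\mu(s))\ge c\min(\chi(s),1)$. Moreover $\mu(s)\to(1,\dots,1)$ uniformly as $\chi(s)\to\infty$.*

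*Proof.* The vector $\mu(s)$ is the diagonal of the mean of $\nu_s$, the image of Haar measure under the time-one flow of $\dot x=\Pi(x)\operatorname{diag}(s)$. In the Cayley coordinate $y=(I-x)(I+x)^{-1}$, defined almost everywhere, this flow is
$$y_{kl}\mapsto e^{-(s_k+s_l)/2}y_{kl}.$$
The diagonal entries of $y$ vanish for $SO(d)$. For all remaining entries, $s_k+s_l\ge\chi(s)$. This proves the second claim, and shows that these flows commute.

For $SO(d)$, let $E=(0,\dots,0,1,1)$ and $y_*=y_{d-1,d}$. For $Sp(d)$, let $E=(0,\dots,0,1)$ and $y_*=y_{dd}$. Write $s=s'+\frac12\chi(s)E$. Then $s'$ lies in the chamber and $\chi(s')=0$. The reflection in this wall fixes $s'$, so $\chi(\mu(s'))=0$.

The flow associated with $E$ is the gradient flow of $\operatorname{Re}\operatorname{tr}(\operatorname{diag}(E)x)$. Hence
$$\frac{d}{dr}\chi(\mu(s'+rE))\ge\int|\Pi(x)\operatorname{diag}(E)|^2\,d\nu_{s'+rE}(x).$$
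Consider the set where all $|y_{kl}|\le1$ and $|y_*|\ge1/2$. It has positive Haar measure. For $0\le r\le1$, it is mapped into the compact set where all $|y_{kl}|\le1$ and $|y_*|\ge1/6$. The integrand does not vanish there, because the flow of $E$ moves $y_*$. So the derivative is at least $c$ on $[0,1]$, and it is nonnegative for all $r$. ∎

**Lemma 5.4.** *Given $\rho,\vartheta>0$, there are $\delta_0,\epsilon_0,T_1>0$ with the following property. Suppose that $0<|Y_1|\le\epsilon_0$ and $\chi(Y_1)\ge\rho|Y_1|$. Put $t_2=t_1+\beta^{-1}\log(\epsilon_0/|Y_1|)+T_1$. If*
$$\max_i|a_i(t_1)-Y_1|+\int_{t_1}^{t_2}(\gamma+\|\eta\|)\le\delta_0|Y_1|,$$
*then (5.1) holds on $[t_2-1,t_2]$.*

*Proof.* Let $\bar a$ solve (5.2) with $\bar a(t_1)=Y_1$, and put $h(t)=|Y_1|e^{\beta(t-t_1)}$. While $h\le\epsilon_0$, we have $\bar a=e^{\beta(t-t_1)}Y_1+O(h^2)$. If $\epsilon_0$ is small in terms of $\rho$, then $\chi(\bar a)\ge\rho\epsilon_0/2$ when $h=\epsilon_0$. By Lemma 5.3, we can choose $T_1$ so that $|m(\bar a)-uv|\le\vartheta/2$ on $[t_2-1,t_2]$.

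Since $\mu$ is bounded, $\bar a$ stays in a compact subset of the ball. On $[t_1,t_2]$ we have $|\bar a|\le C_*h$ and $h\le C_*$, and $\int_{t_1}^{t_2}h\le C_*$. Here the compact set and $C_*$ depend on $\rho,\vartheta$, but not on $|Y_1|$.

Put $\Delta_i=a_i-\bar a$. The nonlinear part of (4.2) has derivative of size at most $C_*\|a\|$. So, while $\|\Delta\|/h$ is small,
$$\|\dot\Delta-\beta W\Delta\|\le C_*h\|\Delta\|+C(\gamma+\|\eta\|).$$
The transition operator of $\beta W$ has norm $e^{\beta(t-s)}$. Gronwall's inequality applied to $\|\Delta\|/h$ gives $\|\Delta\|\le C_*'\delta_0h$ on $[t_1,t_2]$. Now take $\delta_0$ small. ∎

*Proof of Proposition 5.1 for $SO(d)$ and $Sp(d)$.* Fix $\rho\in(0,1]$, and take $\delta_0,\epsilon_0$ from Lemma 5.4. Let $\epsilon_1\le\epsilon_0$ be a small constant. Put $\ell(t)=|\tilde a_1(t)|$, and let $t_1\ge t_0$ be the first time at which $\ell=\epsilon_1$. By (4.6), $t_1-t_0\le4\theta\log N$, and we require $4\theta<1/40$. By Lemma 3.2(a),
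$$\ell(s)\le Ce^{-3\beta(t-s)/4}\ell(t)\qquad(s\le t).$$

Near the origin, (4.2) reads $\dot a_i=a_i\Omega_i+\beta(Wa)_i+O(\|a\|^2+\|\eta\|)$, and $\tilde a$ solves its linear part. As long as $\|a\|\le3\ell$,
$$\|a-\tilde a\|(t)\le e^{\beta(t-t_0)}\big(N^{-3\theta/2}+CN^{-1/10}\big)+C\int_{t_0}^te^{\beta(t-s)}\ell(s)^2ds\le o(1)\,\ell(t)+C\ell(t)^2 .$$
This bound therefore persists up to $t_1$. With $Y_1=\tilde a_1(t_1)$, we obtain
$$\max_i|a_i(t_1)-Y_1|\le\big(C\gamma+C\epsilon_1+o(1)\big)|Y_1|.$$
Choose $\epsilon_1$ small in terms of $\delta_0$. For small $\gamma$ and large $N$, Lemma 5.4 then applies whenever $\chi(Y_1)\ge\rho|Y_1|$.

For $SU(2)$ we always have $\chi(Y_1)=2|Y_1|$. We take $\rho=1$, and all constants, including $\gamma_0$, are fixed.

Under (B), we have $\gamma\to0$, and Lemma 3.2(a) shows that $\varphi_1(t)$ is within $o(1)$ of $G$, uniformly for $t\le t_*$. Hence $\chi(Y_1)/|Y_1|=\chi(Y)/|Y|+o(1)$. The probability of failure is thus at most $\mathbb P(\chi(Y)\le2\rho|Y|)+o(1)$. By the Gaussian limits in Lemma 4.2, its upper limit tends to zero as $\rho\to0$. Since $\rho$ is arbitrary, the proposition follows. ∎

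## 6. Differential positivity and the remaining agents

**Proposition 6.1.** *There is $\epsilon>0$ such that, if $\gamma\le\epsilon$, the following holds outside a null set of initial conditions. If at some time a set $\mathcal K$ of at least $(1-\epsilon)N$ agents has diameter at most $\epsilon$, then (2.2) holds.*

*Proof.* **Step 1: the cluster persists.** Let $D$ be the diameter of $\mathcal K$ at time $t$, and put $\epsilon'=\gamma+|\mathcal K^c|/N$. On $[t,t+\tau]$ the diameter stays below $C(D+\epsilon')$. By (1.1), for $i\in\mathcal K$,
$$\dot x_i=\sum_{j\in\mathcal K}W_{ij}(x_j-x_i)+O(D^2+\epsilon').$$
Fix $j_0\in\mathcal K$. Compare with the linear protocol on all $N$ nodes, started at $x_j$ for $j\in\mathcal K$ and at $x_{j_0}$ otherwise. The two solutions differ on $\mathcal K$ by $O(D^2+\epsilon')$. Therefore
$$D(t+\tau)\le\tfrac12D(t)+C\big(D(t)^2+\epsilon'\big),\tag{6.1}$$
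and the cluster has diameter $O(\epsilon)$ forever.

**Step 2: each agent settles near an involution.** Put $g=x_{j_0}$ and $z_i=g^{-1}x_i$. Every field equals $g+O(\epsilon)$, so $\dot z_i=\frac12(I-z_i^2)+O(\epsilon)$. The Hermitian part $h_i=\frac12(z_i+z_i^*)$ then satisfies
$$\dot h_i=I-h_i^2+O(\epsilon).$$
By Weyl's inequality, each ordered eigenvalue $k$ of $h_i$ satisfies $\dot k=1-k^2+O(\epsilon)$ almost everywhere. Hence it eventually remains within $C\epsilon$ of $1$, or within $C\epsilon$ of $-1$.

Put $J_i=\operatorname{sign}h_i=I-2P_i$, where $P_i$ is an orthogonal projection commuting with $z_i$. From some integer time $n$ onward,
$$|z_i-J_i|\le\nu:=C\sqrt\epsilon\quad\text{for all }i,\tag{6.2}$$
and the set $B=\{i:P_i\ne0\}$ is constant, with $|B|\le\epsilon N$ and $j_0\notin B$. If $B$ is empty, (6.1) applied to the whole network gives (2.2).

It remains to show that $B\neq\emptyset$ is a null event. Fix $n$, $j_0$ and a nonempty $B$. Let $\mathcal S$ be the closed set of states at time $n$ with the behavior just described. There are countably many such sets, and the flow maps are diffeomorphisms. So it suffices to prove that $\mathcal S$ is null.

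**Step 3: an expanded cone field.** Take solutions $x,\hat x$ starting in $\mathcal S$, and put $\xi_i=g^{-1}(\hat x_i-x_i)$, where $g,J_i,P_i$ refer to $x$. Define
$$u=\max_{i\in B}|P_i\xi_iP_i|.$$
Let $w$ be the largest of the norms $|\xi_j|$ for $j\notin B$ and the norms of the other three blocks of $\xi_i$ for $i\in B$. Thus $\|\xi\|\le u+3w$.

Suppose that $\|\xi\|\le\sqrt\nu$ at an integer time. During the next unit of time $\|\xi\|$ changes by a bounded factor, and $g,z_i,P_i$ change by $O(\nu)$. Freeze $g$ and the $J_i$ at the start of this interval. For $j\notin B$, the matrix $\xi_j$ is skew-Hermitian up to $O(\sqrt\nu\|\xi\|)$. Setting $\bar\xi_i=\sum_{j\notin B}W_{ij}\xi_j$, we obtain
$$\dot\xi_i=\tfrac12(\bar\xi_i+J_i\bar\xi_iJ_i)-\tfrac12(\xi_iJ_i+J_i\xi_i)+O(\sqrt\nu\|\xi\|).$$
For $i\notin B$, the leading term is $\bar\xi_i-\xi_i$. For $i\in B$, it is $\bar\xi_i+\xi_i$ on the $P_i$ block, $\bar\xi_i-\xi_i$ on the complementary diagonal block, and zero on the off-diagonal blocks. At the next integer time, therefore,
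$$u'\ge2u-2w-C\sqrt\nu(u+w),\qquad w'\le w+C\sqrt\nu(u+w).$$
Let $K\ge8$, and let $\nu$ be small in terms of $K$. Then $u\ge Kw$ implies $u'\ge\frac32u$ and $u'\ge Kw'$.

A small nonzero difference in this cone thus grows until $c\sqrt\nu\le\|\xi\|\le\sqrt\nu$. At that time (6.2) gives
$$\xi_i=\Delta_i+O(\nu+w),\qquad\Delta_i=\hat J_i-J_i=O(\sqrt\nu).$$
Both $J_i$ and $\hat J_i$ are involutions, so $J_i\Delta_i+\Delta_iJ_i=-\Delta_i^2$. It follows that $P_i\Delta_iP_i=O(\nu)$. Hence $u\le C_1(\nu+w)$, with $C_1$ independent of $K$. Taking $K\ge2C_1$ gives $u\le2C_1\nu$. For small $\nu$, this contradicts $u\ge\|\xi\|/2\ge c\sqrt\nu/2$.

So no point of $\mathcal S$ near $x$ differs from $x$ by a nonzero element of the cone. On the other hand, $\{u>Kw\}$ contains a nonempty open cone of tangent vectors. Indeed, for $i\in B$ take $\xi_i=z_iX$ with $X=P_iXP_i\ne0$ skew-Hermitian, and set all other components to zero. Such an $X$ exists also for $SO(d)$, since $\det J_i=1$ forces $\operatorname{rank}P_i\ge2$. Thus $\mathcal S$ has no Lebesgue density point, and it is null. ∎

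*Proof of Theorem 2.1.* If $|N^{-1}\sum_jx_j-g|\le2\vartheta$, then $N^{-1}\sum_j|x_j-g|^2\le4d\vartheta$. For small $\vartheta$, Markov's inequality supplies the cluster required by Proposition 6.1. Proposition 5.1 now gives (2.2) with high probability.

Let $x,\hat x$ satisfy (2.2), and put $q_i=\hat x_ix_i^{-1}$ and $r_{ij}=x_jx_i^{-1}$. The intrinsic velocities cancel, leaving
$$\dot q_i=\tfrac12\sum_jW_{ij}\big[(q_j-q_i)r_{ij}+q_ir_{ij}^*(q_i^*-q_j^*)q_i\big].$$
For large $t$, both $|r_{ij}-I|$ and $\operatorname{diam}q$ are $O(\gamma_0)$. By (1.1),
$$\dot q=(W-I)q+O(\gamma_0\operatorname{diam}q).$$
Lemma 3.1 shows that $\operatorname{diam}q$ decays exponentially. The $q_i$ then converge exponentially to a common constant, which is statement 1. Taking for $\hat x$ a constant consensus solution gives statement 3.

For statement 2, apply this estimate to $\hat x(t)=x(t+s)$, uniformly in $s\in[0,1]$. The relative positions $x_1^{-1}x_i$ converge exponentially to limits $p_i$. The velocity $x_1^{-1}\dot x_1$ is a smooth function of these positions, so it converges exponentially to some $\Lambda$. Hence $x_1e^{-t\Lambda}$ converges exponentially to some $g$. By statement 1, the same $\Lambda$ and $p_i$ serve for all solutions satisfying (2.2). ∎

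## 7. Conclusion

On dense networks, the condition that gives uniform consensus in a vector space also gives consensus on $SO(d)$, $U(d)$ and $Sp(d)$ from all but a vanishing fraction of initial conditions. Competing attractors may exist, but positivity aligns the local order parameters before the nonlinearity can select one of them. No symmetry, stationarity or gradient structure is needed.

The result has limits. We have not shown that a bound on the intrinsic velocities independent of $N$ suffices on $SO(d)$ for $d\ge3$, or on $Sp(d)$ for $d\ge2$. Beyond condition (B), the dominant mode may approach the wall $\chi=0$, and we have no substitute for Lemma 5.2 on those groups. The constant $\gamma_0$ is not explicit. Sparse networks, and groups such as $SU(d)$ with $d\ge3$, are not covered.

## References

1. P. Abdalla, A. S. Bandeira, M. Kassabov, V. Souza, S. H. Strogatz, A. Townsend, *Expander graphs are globally synchronizing*, Adv. Math. 488 (2026), 110773.
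2. G. Bruno, F. Pasqualotto, A. Agazzi, *Emergence of meta-stable clustering in mean-field transformer models*, arXiv:2410.23228.
3. A. De Masi, E. Orlandi, E. Presutti, L. Triolo, *Glauber evolution with Kac potentials III: spinodal decomposition*, Nonlinearity 9 (1996).
4. I. A. Dynnikov, A. P. Veselov, *Integrable gradient flows and Morse theory*, St. Petersburg Math. J. 8 (1997).
5. G. Fusco, W. M. Oliva, *A Perron theorem for the existence of invariant subspaces*, Ann. Mat. Pura Appl. 160 (1991).
6. P. Groisman, C. De Vita, J. Fernández Bonder, Y. Zhang, *The size of the sync basin resolved*, arXiv:2506.03419.
7. S.-Y. Ha, S. W. Ryoo, *On the emergence and orbital stability of phase-locked states for the Lohe model*, J. Stat. Phys. 163 (2016).
8. S.-Y. Ha, S. W. Ryoo, *Asymptotic phase-locking dynamics and critical coupling strength for the Kuramoto model*, arXiv:2004.05252.
9. M. Kassabov, S. H. Strogatz, A. Townsend, *Sufficiently dense Kuramoto networks are globally synchronizing*, Chaos 31 (2021).
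10. Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence*, Springer, 1984.
11. S. Lepsveridze, S. Zhang, *Graphs with connectivity $3/4-\varepsilon$ are globally synchronizing*, arXiv:2608.20010.
12. M. A. Lohe, *Non-Abelian Kuramoto models and synchronization*, J. Phys. A 42 (2009).
13. M. A. Lohe, *Systems of matrix Riccati equations, linear fractional transformations, partial integrability and synchronization*, J. Math. Phys. 60 (2019).
14. J. Markdahl, *Synchronization on Riemannian manifolds: multiply connected implies multistable*, IEEE Trans. Automat. Control 66 (2021).
15. L. Moreau, *Stability of continuous-time distributed consensus algorithms*, Proc. IEEE CDC, 2004.
16. C. Mostajeran, R. Sepulchre, *Positivity, monotonicity, and consensus on Lie groups*, arXiv:1804.06068.
17. S. V. Nagpal, G. G. Nair, S. H. Strogatz, F. Parise, *Synchronization in random networks of identical phase oscillators: a graphon approach*, arXiv:2403.13998.
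18. K. P. O'Keeffe, *Below 3/4: Kuramoto networks with connectivity 0.717 are globally synchronizing*, arXiv:2612.02130.
19. E. Ott, T. M. Antonsen, *Low dimensional behavior of large systems of globally coupled oscillators*, Chaos 18 (2008).
20. G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle, École Polytechnique, 1980–81.
21. A. Sarlette, R. Sepulchre, *Consensus optimization on manifolds*, SIAM J. Control Optim. 48 (2009).
22. G. Sidorenko, J. Thunberg, *Attracting rotations obstruct almost-global consensus on spheres over strongly connected graphs*, arXiv:2610.28341.
23. R. Tron, B. Afsari, R. Vidal, *Intrinsic consensus on SO(3) with almost-global convergence*, Proc. IEEE CDC, 2012.
24. D. A. Wiley, S. H. Strogatz, M. Girvan, *The size of the sync basin*, Chaos 16 (2006).
25. S. Watanabe, S. H. Strogatz, *Constants of motion for superconducting Josephson arrays*, Physica D 74 (1994).
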